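\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf\Large Lifting arbitrary couplings of Brownian motions\\ under a backward super Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
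\maketitle

\begin{abstract}
We show that every coupling of two Brownian motions on the real line, co-adapted or not, dominates pathwise a coupling on any complete backward super Ricci flow. The couplings by reflection and by parallel transport are special cases, and the theorem gives all bounds on the distance process which hold throughout this class. As a consequence we obtain the optimal probability of meeting by a given time. In particular, two particles at distance $a$ can be made to meet almost surely by time $0.55\,a^2$. The proof uses rearrangement and duality, and applies to $\RCD$ spaces. On $\RCD(K,N)$ spaces it produces a coupling by reflection with the sharp dimension-dependent drift.
\end{abstract}

\section{Introduction}

A coupling of two diffusion processes converts a curvature bound into a bound on the distance between two random particles. Two constructions are standard. The coupling by parallel transport keeps the distance from growing, and the coupling by reflection of Kendall and Cranston \cite{Kend,Crans} drives it to zero. Both survive when the metric depends on time. Let $(g(t))_{t\in[T_1,T_2]}$ be a smooth family of complete Riemannian metrics on a connected manifold $M$, with distances $d_t$, such that
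\begin{equation}\label{eq:super}
\partial_t g(t)\le \Ric_{g(t)} .
\end{equation}
The $g(t)$-Brownian motion is the diffusion generated by $\Delta_{g(t)}/2$. For $x_1,x_2\in M$ and $a=d_{T_1}(x_1,x_2)$, Kuwada \cite{K,K12} constructed a coupling by reflection whose first meeting time $\tau^*$ satisfies
\begin{equation}\label{eq:old}
\P[\tau^*>t]\le\chi\Big(\frac{a}{2\sqrt{t-T_1}}\Big),\qquad \chi(r):=2\Phi(r)-1,
\end{equation}
where $\Phi$ is the standard normal distribution function. He also constructed a coupling by parallel transport.

Each of these results compares $M$ with one particular coupling on the real line. The aim of this paper is to prove the comparison for all couplings on the line. In its simplest form, our main theorem reads as follows.

\begin{thm}\label{th:main}
Suppose \eqref{eq:super}. Let $(B_1,B_2)$ be any coupling of two standard one-dimensional Brownian motions starting from $0$ at time $T_1$. Then, on an extension of the probability space, there is a coupling $\X=(X_1,X_2)$ of two $g(t)$-Brownian motions starting at $(x_1,x_2)$ such that, almost surely,
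\begin{equation}\label{eq:dom}
d_t(\X(t))\le\big(a+B_1(t)-B_2(t)\big)^+\qquad\text{for all }t\in[T_1,T_2].
\end{equation}
\end{thm}

Only the two marginal laws of $(B_1,B_2)$ are prescribed, so either path may depend on the future of the other. The choice $B_2=-B_1$ gives \eqref{eq:old}, and $B_2=B_1$ gives the bound $d_t(\X(t))\le a$ of the parallel coupling. Conversely, the distance process of any coupling in Euclidean space is at least the right hand side of \eqref{eq:dom} for some $(B_1,B_2)$. Thus Euclidean space is the worst case of \eqref{eq:super} for every nondecreasing functional of the distance process. For the first meeting time, the answer is explicit and smaller than \eqref{eq:old}.

\begin{cor}\label{cor:meet0}
Suppose \eqref{eq:super}. For each $T\in(T_1,T_2]$ there is a coupling of two $g(t)$-Brownian motions starting at $(x_1,x_2)$ such that
\begin{equation}\label{eq:new}
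\P[\tau^*>T]\le\bigg(2\chi\Big(\frac{a}{2\sqrt{T-T_1}}\Big)-1\bigg)^+ .
\end{equation}
In Euclidean space no coupling does better. The bound is zero as soon as $T-T_1\ge a^2/(2\Phi^{-1}(3/4))^2=0.5495\ldots\, a^2$.
\end{cor}

The particles in this coupling may separate after they meet, so \eqref{eq:new} is not a bound on the total variation. For the time of permanent coalescence, \eqref{eq:old} is optimal.

The complete statement, with a drift and a curvature constant $k$, is Theorem~\ref{th:main0}. It holds on $\RCD(k,\infty)$ spaces as well. Theorem~\ref{th:rate} allows a nonlinear drift in the dominating process, and Theorem~\ref{th:RCD} shows that $\RCD(K,N)$ spaces admit the drift of the $N$-dimensional space form.

Let us describe the idea of the proof. The usual constructions couple infinitesimal motions one after another, and so cannot follow a pair $(B_1,B_2)$ which anticipates. We work with the dual problem instead. It concerns two functions $u,v$ on path space, with $u-v$ bounded in terms of the distance between the paths. We discretize time and replace the positions, from the last to the first, by Gaussian quantiles. Three inequalities for the transition probabilities show that the bound on $u-v$ survives each replacement. This proves \eqref{eq:dom} with the Skorokhod reflection of $a+B_1-B_2$ on the right. To remove the push of the reflection we prove a fact about the line: every coupling of two Brownian motions can be replaced by an ordered one without increasing the positive part of their difference.

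We now turn to earlier work. Other constructions of the two standard couplings for time-dependent metrics are in \cite{ACT,Cheng}, and couplings at a fixed distance are studied in \cite{PP}. Kuwada and Sturm \cite{KS} proved the dimension-dependent version of \eqref{eq:old} on manifolds. They showed that the resulting monotonicity of transportation costs passes to Gromov--Hausdorff limits, and suggested an extension to singular spaces. Corollary~\ref{cor:RCD} gives the extension to all $\RCD(K,N)$ spaces, and improves their bound on the first meeting time also on manifolds. On $\RCD(K,\infty)$ spaces the parallel coupling is due to Sturm \cite{Sturm}, whose passage from discrete to continuous time we follow. The total variation bound on such spaces is an immediate consequence of \cite{DPM}. As we recall, Kuwada has also proposed in lectures to derive coupling time estimates there from reverse isoperimetry, and we claim no priority for that idea.

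The three inequalities that we use are known in many settings. One is the Wasserstein contraction \cite{MT,K,Sav}. The other two are the Gaussian isoperimetric inequality for the heat kernel and its reverse form, both from Bakry and Ledoux \cite{BL}. See \cite{Bam,Koi} for compact (super) Ricci flows and \cite{AM,DPM} for $\RCD$ spaces. Our rearrangement is modelled on Ehrhard's symmetrization \cite{Ehr}, and a trade between displacement and Gaussian shift like that in Lemma~\ref{lem:step} appears in \cite{FMTT}. H\"aggstr\"om, and Hirscher and Martinsson, found finite Markov chains which can be coupled to meet although their laws stay apart; see \cite{HM}. The duality in our proof of \eqref{eq:new} is close to the notion of separation used there.

The paper is organized as follows. Section 2 contains the inequalities for transition probabilities. Section 3 treats discrete time, first the rearrangement and then the ordering on the line. In Section 4 we prove the main theorem and its corollary. Section 5 deals with finite-dimensional curvature bounds.

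\section{Properties of transition probabilities}

Let $M$ be a Polish space with length metrics $(d_t)_{t\in[T_1,T_2]}$. We assume that each $d_t$ induces the topology and that $d_t(x,y)$ is jointly continuous. Let $P_{s,t}(x,dy)$ be the transition probabilities of a conservative Markov process with continuous paths, which can be started from every $(s,x)$. We call it the diffusion. A coupling of two Markov processes is \emph{co-adapted} if each of them is Markov, with its own transition probabilities, in the filtration generated by the pair. We extend probability spaces without comment, by gluing regular conditional distributions.

Fix $k\in\R$. We have two examples in mind.
\begin{itemize}
\item[(M)] $M$ and $g(t)$ are as in the introduction, with \eqref{eq:super} replaced by
\begin{equation}\label{eq:cb}
2(\nabla Z(t))^\flat+\partial_t g(t)\le\Ric_{g(t)}-k\,g(t),
\end{equation}
and the generator is $\mathscr L_t=\Delta_{g(t)}/2+Z(t)$. The vector field $Z(t)$ is smooth and, with its spatial derivatives, continuous in $t$, and $(\nabla Z)^\flat$ is the symmetric part of $\nabla Z$. Continuity of $d_t$ and non-explosion are proved in \cite{K}.\footnote{In \cite[(4.1)]{K} the term $kg(t)$ is printed with the opposite sign. The sign in \eqref{eq:cb} is the one used in the proofs there.}
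\item[(R)] $(M,d,\mathfrak m)$ is an $\RCD(k,\infty)$ space of full support \cite{AGS,AGMR}, $d_t=d$, and the diffusion is the Brownian motion with generator $\Delta/2$; see \cite[Section 2]{Sturm}. Here we write $P_{t-s}=P_{s,t}$.
\end{itemize}

For $h>0$ set
\[
\beta(h):=\int_0^h\e^{kr}\,dr,\qquad \sg_h^-:=\sqrt{\beta(h)},\qquad \sg_h^+:=\e^{-kh/2}\sqrt{\beta(h)} .
\]
A \emph{rate} is a Lipschitz function $\kp:[0,\infty)\to\R$ with $\kp(0)=0$. We denote by $\Theta_h$ the flow of the equation $\dot r=-\kp(r)$. The \emph{linear rate} is $\kp(r)=kr/2$. When a set $A$ is measured by $P_{s,t}$, we write $A^r:=\{d_t(\cdot,A)\le r\}$. We put $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$.

\begin{assumption}\label{ass}
For all $s<t=s+h$, all $x,y\in M$, all $r\ge0$ and all compact $A\subset M$,
\begin{enumerate}
\item $P_{s,t}\big(y,A^{\Theta_h(d_s(x,y))}\big)\ge P_{s,t}(x,A)$,
\item $\Phi^{-1}(P_{s,t}(y,A))\ge\Phi^{-1}(P_{s,t}(x,A))-d_s(x,y)/\sg_h^-$,
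\item $\Phi^{-1}(P_{s,t}(x,A^r))\ge\Phi^{-1}(P_{s,t}(x,A))+r/\sg_h^+$.
\end{enumerate}
\end{assumption}

By inner regularity, these inequalities extend to Borel sets $A$.

\begin{prop}\label{prop:ass}
In cases (M) and (R), Assumption~\ref{ass} holds with the linear rate.
\end{prop}

The semigroup arguments below are those of Bakry and Ledoux \cite{BL}; see also \cite[Chapter 8]{BGL}. We include them because $M$ need not be compact or of bounded curvature.

\begin{proof}
Consider (M). By \cite[Theorem 4.6]{K}, the diffusions starting at $(s,x)$ and $(s,y)$ have a coupling with $d_t(\X(t))\le\e^{-k(t-s)/2}d_s(x,y)$ almost surely. This gives (i).

For a bounded Lipschitz function $f$ on $(M,d_t)$, let $|\nabla f|(x)$ be the limit of its Lipschitz constants on balls shrinking to $x$. Put $u_r:=P_{r,t}f$. By interior parabolic regularity, $u$ is a classical solution of $(\partial_r+\mathscr L_r)u=0$ for $r<t$. Gradients of $u_r$ are taken in $g(r)$. Estimating $u_r(x)-u_r(y)$ by the above coupling and letting $y\to x$, we get
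\begin{equation}\label{eq:grad}
|\nabla u_r|\le\e^{-k(r'-r)/2}P_{r,r'}|\nabla u_{r'}|,\qquad r<r'\le t .
\end{equation}
In particular $|\nabla u_r|$ is uniformly bounded.

Suppose $\ep\le f\le1-\ep$. Let $I:=\Phi'\circ\Phi^{-1}$, so that $II''=-1$, and let $\psi(r):=P_{s,r}(I(u_r))(x)$. The function $\psi$ is continuous at $t$ by martingale convergence. The It\^o formula, whose martingale part has a bounded bracket, shows that $\psi$ is Lipschitz and that
\begin{equation}\label{eq:psi}
\psi'(r)=-\frac12P_{s,r}\Big(\frac{|\nabla u_r|^2}{I(u_r)}\Big)(x)\quad\text{for a.e. }r .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:grad},
\[
-(\psi^2)'(r)\ge\big(P_{s,r}|\nabla u_r|(x)\big)^2\ge\e^{k(r-s)}|\nabla u_s|^2(x).
\]
Integration over $[s,t]$ gives
\begin{equation}\label{eq:rev}
|\nabla u_s|\le I(u_s)/\sg^-_{t-s}.
\end{equation}
Thus $\Phi^{-1}(u_s)$ is $1/\sg_h^-$-Lipschitz, and (ii) follows by letting $f$ approximate $1_A$.

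Next we bound one factor $|\nabla u_r|$ in \eqref{eq:psi} by \eqref{eq:rev} and the other by \eqref{eq:grad}. Since $\frac{d}{dr}\sg_r^+=\e^{-kr/2}/(2\sg_r^-)$, we obtain
\begin{equation}\label{eq:iso}
I(P_{s,t}f)\le P_{s,t}(I(f))+\sg_h^+P_{s,t}|\nabla f| .
\end{equation}
Letting $\ep\downarrow0$ extends this to $0\le f\le1$. Put $F(r):=P_{s,t}(x,A^r)$, and let $r>0$ be a point of differentiability of $F$. Apply \eqref{eq:iso} to $f=1\wedge\eta^{-1}(r+\eta-d_t(\cdot,A))^+$ and let $\eta\downarrow0$. This gives $I(F(r))\le\sg_h^+F'(r)$. Hence the nondecreasing function $\Phi^{-1}\circ F$ has derivative at least $1/\sg_h^+$ almost everywhere on $\{0<F<1\}$, which proves (iii).

In case (R), property (i) is the $W_\infty$-contraction of Savar\'e \cite{Sav}; see also \cite{Sturm}. With minimal weak upper gradients, \eqref{eq:grad} holds $\mathfrak m$-a.e.\ by \cite[Corollary 3.5]{Sav}. Likewise \eqref{eq:rev} holds $\mathfrak m$-a.e.\ for $f\in L^2(\mathfrak m)$ with $0\le f\le1$, by \cite[Proposition 3.1]{DPM}. By concavity of $I$, it also holds for $f_\ep:=\ep+(1-2\ep)f$. Now (ii) follows from the Sobolev-to-Lipschitz property. If $f$ is Lipschitz with bounded support, the chain rule for $\Delta$ gives \eqref{eq:psi} for $f_\ep$ as an identity in $L^2(\mathfrak m)$. So \eqref{eq:iso} holds $\mathfrak m$-a.e., and then everywhere by the strong Feller property. We deduce (iii) as before.
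\end{proof}

We combine the three inequalities by means of the function
\[
\Psi_h(\rho,z):=\begin{cases}\Theta_h(\rho)+\sg_h^+z,& z\ge0,\\ \Theta_h\big((\rho+\sg_h^-z)^+\big),& z\le0.\end{cases}
\]
It is continuous, and nondecreasing in $\rho\ge0$. For the linear rate,
\begin{equation}\label{eq:linear}
\Psi_h(\rho,z)=(\e^{-kh/2}\rho+\sg_h^+z)^+ .
\end{equation}
Given $s<t$ and a Borel function $u:M\to\R$, define its Gaussian quantile function by
\[
u_x^*(\xi):=\sup\{\lambda\mid P_{s,t}(x,\{u\ge\lambda\})\ge\Phi(-\xi)\},\qquad\xi\in\R .
\]
Then $u^*_x(\xi)\ge\lambda$ if and only if $P_{s,t}(x,\{u\ge\lambda\})\ge\Phi(-\xi)$. In particular, $u_x^*(\xi)$ is jointly Borel in $x$, $\xi$ and any parameters of $u$. If $G$ is standard normal, then $u_x^*(G)$ has the law of $u$ under $P_{s,t}(x,\cdot)$.

\begin{lem}\label{lem:step}
Suppose Assumption~\ref{ass}. Let $t=s+h$, $x,y\in M$ and $\xi,\xi',c\in\R$. Assume that $u(x')-v(y')\le c$ whenever $d_t(x',y')\le\Psi_h(d_s(x,y),\xi-\xi')$. Then
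$u_x^*(\xi)-v_y^*(\xi')\le c$.
\end{lem}

\begin{proof}
Put $\rho=d_s(x,y)$, $z=\xi-\xi'$ and $r=\Psi_h(\rho,z)$. We claim that, for compact $A$,
\begin{equation}\label{eq:sets}
\Phi^{-1}(P_{s,t}(y,A^r))\ge\Phi^{-1}(P_{s,t}(x,A))+z .
\end{equation}
If $z\ge0$, apply (i), and then (iii) to the set $A^{\Theta_h(\rho)}$. If $z<0$, let $\delta>0$. Since $d_s$ is a length metric, there is a point $p$ with $d_s(x,p)\le(\rho+\sg_h^-z)^+$ and $d_s(p,y)\le\sg_h^-|z|+\delta$. Apply (i) to $(x,p)$ and $A$, then (ii) to $(p,y)$ and $A^r$, and let $\delta\downarrow0$. This proves \eqref{eq:sets}.

Let $\lambda=u_x^*(\xi)$. For compact $A\subset\{u\ge\lambda\}$ we have $A^r\subset\{v\ge\lambda-c\}$. Taking the supremum over $A$ in \eqref{eq:sets}, we get $P_{s,t}(y,\{v\ge\lambda-c\})\ge\Phi(-\xi+z)=\Phi(-\xi')$. This says that $v_y^*(\xi')\ge\lambda-c$.
\end{proof}

In particular, every $1$-Lipschitz function $f$ on $(M,d_t)$ satisfies
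\begin{equation}\label{eq:lip}
f_x^*(\xi)-f_y^*(\xi')\le\Psi_h(d_s(x,y),\xi-\xi') .
\end{equation}

\section{Approximation in discrete time}

Both parts of this section use the following form of Kantorovich duality. It is the duality theorem of Kellerer \cite{Kel} for the lower semicontinuous cost $1_{C^c}$.

\begin{lem}\label{lem:dual}
Let $\mu_i$ be probability measures on Polish spaces $S_i$, $i=1,2,3$, and let $C\subset S_1\times S_2\times S_3$ be closed. Suppose that
\[
\int u\,d\mu_1-\int v\,d\mu_2\le\int f\,d\mu_3
\]
for all bounded Borel functions with $u(s_1)-v(s_2)\le f(s_3)$ on $C$. Then some probability measure concentrated on $C$ has the marginals $\mu_1,\mu_2,\mu_3$.
\end{lem}

\subsection{Rearrangement along the diffusion}

\begin{prop}\label{prop:chain}
Suppose Assumption~\ref{ass}. Let $t_j=t_0+jh\in[T_1,T_2]$ for $0\le j\le n$, and let $x_1,x_2\in M$. Let $(G^1,G^2)$ be any coupling of two standard Gaussian vectors in $\R^n$. Define
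\begin{equation}\label{eq:rec}
\rho_0:=d_{t_0}(x_1,x_2),\qquad\rho_j:=\Psi_h(\rho_{j-1},G_j^1-G_j^2).
\end{equation}
Then there is a coupling $\X$ of the diffusions starting at $(t_0,x_1)$ and $(t_0,x_2)$ such that $d_{t_j}(\X(t_j))\le\rho_j$ for all $j$, almost surely.
\end{prop}

\begin{proof}
It suffices to construct $\X$ at the times $t_j$, since each path can then be completed by its conditional distribution. Let $\mu_i$ be the law of $(X_i(t_1),\dots,X_i(t_n))$ and let $\mu_3$ be the law of $(G^1,G^2)$. For $\xi,\xi'\in\R^n$, write $\rho_j(\xi,\xi')$ for the sequence \eqref{eq:rec} with $(\xi,\xi')$ in place of $(G^1,G^2)$. To apply Lemma~\ref{lem:dual}, take bounded Borel functions such that
\[
u(p)-v(q)\le f(\xi,\xi')\quad\text{whenever }d_{t_j}(p_j,q_j)\le\rho_j(\xi,\xi')\text{ for }1\le j\le n .
\]
Set $p_0=x_1$ and $u_n=u$. Going backward in $j$, define
\[
u_{j-1}(p_1,\dots,p_{j-1};\xi_j,\dots,\xi_n):=\big(u_j(p_1,\dots,p_{j-1},\,\cdot\,;\xi_{j+1},\dots,\xi_n)\big)^*_{p_{j-1}}(\xi_j),
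\]
where the quantile refers to $P_{t_{j-1},t_j}$. Define $v_j$ in the same way, with $q_0=x_2$. By the Fubini theorem,
\[
\E[u_0(G^1)]=\int u\,d\mu_1,\qquad\E[v_0(G^2)]=\int v\,d\mu_2 .
\]
Fix $\xi,\xi'$. We claim that
\[
u_j(p_1,\dots,p_j;\xi_{j+1},\dots,\xi_n)-v_j(q_1,\dots,q_j;\xi'_{j+1},\dots,\xi'_n)\le f(\xi,\xi')
\]
whenever $d_{t_i}(p_i,q_i)\le\rho_i(\xi,\xi')$ for all $i\le j$. For $j=n$ this is the hypothesis. Lemma~\ref{lem:step} takes us from $j$ to $j-1$, because monotonicity of $\Psi_h$ gives
\[
\Psi_h\big(d_{t_{j-1}}(p_{j-1},q_{j-1}),\xi_j-\xi_j'\big)\le\rho_j(\xi,\xi').
\]
For $j=0$ the claim reads $u_0(\xi)-v_0(\xi')\le f(\xi,\xi')$. Integrating against $\mu_3$ verifies the condition of Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Ordering a coupling on the line}

The goal of this subsection is the following.

\begin{prop}\label{prop:order}
Let $(Y_1,Y_2)$ be any coupling of two Brownian motions on $\R$, indexed by $[0,b]$ and starting at points $y_1\ge y_2$. Then there is another coupling $(Y_1',Y_2')$ of the same two processes such that, almost surely,
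\[
0\le Y_1'(t)-Y_2'(t)\le(Y_1(t)-Y_2(t))^+\qquad\text{for all }t\in[0,b].
\]
\end{prop}

We first prove a finite version, which refines Holley's theorem \cite{Hol} on the existence of ordered couplings. Its proof borrows the pooling of adjacent violators from isotonic regression. Let $S=\Lambda^n$, where $\Lambda$ is a finite interval of integers. Inequalities, minima and positive parts of vectors are taken coordinatewise.

\begin{lem}\label{lem:Holley}
Let $\mu_1,\mu_2$ be strictly positive probability measures on $S$ such that
\begin{equation}\label{eq:Holley}
\frac{\mu_1(w+e_j)}{\mu_1(w)}\ge\frac{\mu_2(w'+e_j)}{\mu_2(w')}\quad\text{whenever }w\ge w'\text{ and }w_j=w_j'<\max\Lambda .
\end{equation}
For every coupling $(W_1,W_2)$ of $\mu_1,\mu_2$, there is a coupling $(W_1',W_2')$ of $\mu_1,\mu_2$ with $0\le W_1'-W_2'\le(W_1-W_2)^+$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:dual} with $\mu_3$ the law of $(W_1,W_2)$. Suppose that $u(w)-v(w')\le f(z,z')$ whenever $0\le w-w'\le(z-z')^+$. For $\delta\in S-S$ with $\delta\ge0$, put
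\[
F(\delta):=\min\{f(z,z')\mid(z-z')^+\ge\delta\}.
\]
Then $F$ is nondecreasing, and
\begin{equation}\label{eq:feas}
u(w)-v(w')\le F(w-w')\quad\text{for }w\ge w'.
\end{equation}
The pairs which satisfy \eqref{eq:feas} and have the same integrals $\int u\,d\mu_1$ and $\int v\,d\mu_2$ form a nonempty closed set. Replace $(u,v)$ by a pair in this set minimizing $\int u^2d\mu_1+\int v^2d\mu_2$.

We claim that $u$ and $v$ are now nondecreasing. Fix $j$ and two consecutive values $l,l+1\in\Lambda$. For every $w$ with $w_j=l$ and $u(w)>u(w+e_j)$, \emph{pool} these two values, that is, replace both by their $\mu_1$-weighted average. Do the same for $v$ with $\mu_2$, and call the result $(\tilde u,\tilde v)$. The integrals are unchanged, and the sum of squares strictly decreases if anything is pooled. So the claim follows once we check \eqref{eq:feas} for $(\tilde u,\tilde v)$.

Freeze the coordinates of $w\ge w'$ other than the $j$-th, and regard $u$, $v$ and $F$ as functions of one variable. Let $i\ge i'$ be the $j$-th coordinates. If neither lies in $\{l,l+1\}$, nothing has changed. If only $i$ does, then $i'<l$ and $\tilde u(i)\le u(c)$ for some $c$ with $l\le c\le i$. If only $i'$ does, then $i>l+1$ and $\tilde v(i')\ge v(c)$ for some $c$ with $i'\le c\le l+1$. In both cases \eqref{eq:feas} follows from the monotonicity of $F$.

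Suppose that $i,i'\in\{l,l+1\}$ and that some pooling has occurred on these two lines. We show that $\tilde u(i)\le\tilde v(i')+F(0)$, which is enough.
\begin{itemize}
\item If only $u$ is pooled, then $\tilde u(i)\le u(l)\le v(l)+F(0)\le\tilde v(i')+F(0)$.
\item If only $v$ is pooled, then $\tilde u(i)\le u(l+1)\le v(l+1)+F(0)\le\tilde v(i')+F(0)$.
\item If both are pooled, let $\theta_1$ and $\theta_2$ be the weights of $l+1$ in the two averages. By \eqref{eq:Holley}, $\theta_1\ge\theta_2$. Since $u(l)>u(l+1)$,
\[
\tilde u(i)\le(1-\theta_2)u(l)+\theta_2u(l+1)\le\tilde v(i')+F(0).
\]
\end{itemize}
This proves the claim. For arbitrary $z,z'\in S$ we now have
\[
u(z)-v(z')\le u(z)-v(z\wedge z')\le F((z-z')^+)\le f(z,z').
\]
Integration against $\mu_3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $n$ be a power of $2$ and $h=b/n$. On the lattice $(\ep\mathbb Z\cap[-1/\ep,1/\ep])^n$ consider the probability measures
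\[
\mu_i^\ep(w)\propto\exp\Big(-\frac1{2h}\sum_{j=1}^n(w_j-w_{j-1})^2\Big),\qquad w_0:=y_i .
\]
The logarithm of $\mu_i^\ep(w+\ep e_j)/\mu_i^\ep(w)$ equals $\ep(w_{j-1}+w_{j+1}-2w_j-\ep)/h$ for $j<n$, and $\ep(w_{n-1}-w_n-\ep/2)/h$ for $j=n$. It is nondecreasing in $w_{j-1}$ and $w_{j+1}$. Since $y_1\ge y_2$, condition \eqref{eq:Holley} holds.

As $\ep\to0$, the measure $\mu_i^\ep$ converges weakly to the law of $(Y_i(jh))_{j=1}^n$. We can therefore realize vectors $W_i^\ep$ of law $\mu_i^\ep$ which converge in probability to $(Y_i(jh))_{j=1}^n$. Apply Lemma~\ref{lem:Holley} to $(W_1^\ep,W_2^\ep)$ and take a subsequential limit of the joint laws. After completing the new vectors by Brownian bridges, we obtain Brownian motions $Y_1',Y_2'$ satisfying the desired inequalities at the times $jh$.

The marginal laws of $(Y_1,Y_2)$, $Y_1'$ and $Y_2'$ do not depend on $n$, so their joint laws are tight. Any limit as $n\to\infty$ satisfies the inequalities at all dyadic times, since these are closed conditions. By continuity it satisfies them at all times.
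\end{proof}

\section{Lifting of couplings}

Fix $x_1,x_2\in M$ and put $a:=d_{T_1}(x_1,x_2)$. Throughout this section, $\B=(B_1,B_2)$ is a coupling of two standard Brownian motions on $\R$ starting from $0$ at time $T_1$. A coupling $\X$ always means a coupling of the diffusions starting at $(T_1,x_1)$ and $(T_1,x_2)$, and $\tau^*$ is its first meeting time.

\begin{thm}\label{th:main0}
Suppose (M) or (R), or more generally Assumption~\ref{ass} with the linear rate. For arbitrary $\B$, let $U$ be the solution of
\[
U(t)=a+B_1(t)-B_2(t)-\frac k2\int_{T_1}^tU(s)\,ds .
\]
Then there is a coupling $\X$ such that $d_t(\X(t))\le U(t)^+$ for all $t\in[T_1,T_2]$, almost surely. If $\B$ is co-adapted, then $\X$ can be chosen co-adapted, with $X_1=X_2$ after the first zero of $U$.
\end{thm}

Theorem~\ref{th:main} is the case $Z=0$, $k=0$. For a general rate we use the Skorokhod map $\Gamma(y)(t):=y(t)+\sup_{s\le t}(-y(s))^+$, which is $2$-Lipschitz in the uniform norm. For a continuous path $w$ with $w(T_1)=0$, the reflected equation
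\begin{equation}\label{eq:refl}
\rho=\Gamma\Big(a+w-\int_{T_1}^{\cdot}\kp(\rho(s))\,ds\Big)
\end{equation}
has a unique solution $\rho[w]$. By the Gronwall inequality it depends continuously on $w$.

\begin{thm}\label{th:rate}
Suppose Assumption~\ref{ass} with a rate $\kp$. For arbitrary $\B$, there is a coupling $\X$ such that $d_t(\X(t))\le\rho[B_1-B_2](t)$ for all $t\in[T_1,T_2]$, almost surely. If $\B$ is co-adapted, then $\X$ can be chosen co-adapted.
\end{thm}

Let $a>0$, let $B$ be a standard Brownian motion, and let $\bar\rho$ solve
\begin{equation}\label{eq:mirror}
d\bar\rho=2\,dB-\kp(\bar\rho)\,dt,\qquad\bar\rho(T_1)=a,
\end{equation}
with absorption at $0$. Put $p(t):=\P[\bar\rho(t)>0]$. For the linear rate, the reflection principle gives $p(t)=\chi\big(a/(2\sqrt{\beta(t-T_1)})\big)$. So the next statement contains \cite[Theorem 4.1]{K} and the bound \eqref{eq:new}.

\begin{cor}\label{cor:meet}
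Suppose Assumption~\ref{ass}.
\begin{enumerate}
\item There is a co-adapted coupling with $d_t(\X(t))\le\bar\rho(t)$ for all $t$. In particular $\P[\tau^*>t]\le p(t)$, and $|P_{T_1,t}(x_1,A)-P_{T_1,t}(x_2,A)|\le p(t)$ for all Borel sets $A$.
\item For each $T\in(T_1,T_2]$ there is a coupling with $\P[\tau^*>T]\le(2p(T)-1)^+$.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:sharp}
\begin{enumerate}
\item Theorem~\ref{th:main0} is optimal in every dimension. On $\R^m$ with $Z(x)=-kx/2$, equality holds in \eqref{eq:cb}. Given any coupling $\X$ there, project the two driving Brownian motions onto the direction of $x_1-x_2$. This yields a pair $\B$ with $|X_1-X_2|\ge U^+$. Hence a process can be used to dominate the distance in all instances of (M) if and only if it dominates $U^+$ for some $\B$.
\item Corollary~\ref{cor:meet}~(ii) is optimal in the same example. Take $x_2=-x_1$, and let $\tau_i$ be the time when $X_i$ hits the hyperplane $x_1^\perp$. Then $\P[\tau_i>T]=p(T)$ and $\tau^*\ge\tau_1\wedge\tau_2$. So every coupling satisfies
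\[
\P[\tau^*>T]\ge\P[\tau_1\wedge\tau_2>T]\ge2p(T)-1 .
\]
\item The coupling in Corollary~\ref{cor:meet}~(ii) has to depend on $T$. Let $T'>T_1$ satisfy $p(T')>1/2$, and suppose that both inequalities above are equalities for all $T\le T'$. Then $\tau_1\vee\tau_2>T'$ almost surely, while $\tau^*=\tau_1\wedge\tau_2$ on the event $\{\tau_1\wedge\tau_2<T'\}$. But a meeting at time $\tau_1\wedge\tau_2$ forces $\tau_1=\tau_2$, and this event has positive probability.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:meet}]
For (i), take $B_1=B$. Let $B_2=-B$ until $\bar\rho$ hits $0$, and let $B_2$ have the increments of $B$ afterwards. This pair is co-adapted, and $\rho[B_1-B_2]=\bar\rho$ because $\kp(0)=0$. Apply Theorem~\ref{th:rate}.

For (ii), let $\gamma$ be the Wiener measure and let $O:=\{w\mid\rho[w]>0\text{ on }[T_1,T]\}$. This set is open, and $\gamma(O/2)=p(T)$. By Strassen's theorem (\cite{Str}, \cite[Theorem 1.27]{Vil}), there is a coupling $\B$ with
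\begin{equation}\label{eq:Str}
\P[B_1-B_2\in O]=\sup\big\{(\gamma(A_1)+\gamma(A_2)-1)^+\ \big|\ A_1,A_2\text{ compact},\ A_1-A_2\subset O\big\}.
\end{equation}
Take such sets with $\gamma(A_1)+\gamma(A_2)>1$. Compact sets have Wiener measure less than $1$. So the numbers $\alpha_i:=\Phi^{-1}(\gamma(A_i))$ are finite, and $\alpha:=(\alpha_1+\alpha_2)/2>0$.

The Ehrhard--Borell inequality \cite{Ehr,Bor} states that
\[
\Phi^{-1}\big(\gamma(\tfrac12A+\tfrac12A')\big)\ge\tfrac12\Phi^{-1}(\gamma(A))+\tfrac12\Phi^{-1}(\gamma(A')).
\]
For compact sets of paths it follows from the finite-dimensional case by projecting to dyadic times. With $A=A_1$ and $A'=-A_2$ it gives $\Phi(\alpha)\le\gamma(O/2)=p(T)$. Since $\alpha>0$, the function $r\mapsto\Phi(\alpha+r)+\Phi(\alpha-r)$ is largest at $r=0$. Hence $\gamma(A_1)+\gamma(A_2)\le2p(T)$, and \eqref{eq:Str} is at most $(2p(T)-1)^+$. Apply Theorem~\ref{th:rate} to this $\B$. Outside the event $\{B_1-B_2\in O\}$, the particles meet by time $T$.
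\end{proof}

We turn to the proofs of the theorems. Let $n$ be a power of $2$, $h=(T_2-T_1)/n$ and $t_j=T_1+jh$. For a continuous path $w$ with $w(T_1)=0$, put $\Delta_jw:=w(t_j)-w(t_{j-1})$ and
\[
\rho_0^n:=a,\qquad\rho_j^n:=\Psi_h(\rho^n_{j-1},\Delta_jw/\sqrt h).
\]

\begin{lem}\label{lem:Euler}
For each $w$, we have $\max_j|\rho_j^n-\rho[w](t_j)|\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
We have $\sg_h^\pm=\sqrt h\,(1+O(h))$, and $\Theta_h(r)=r-h\kp(r)+O(h^2r)$ uniformly in $r\ge0$. Inserting these in either case of the definition of $\Psi_h$, we find
\[
\rho_j^n=\big(\rho_{j-1}^n+\Delta_jw-h\kp(\rho_{j-1}^n)+e_j\big)^+,\qquad|e_j|\le Ch\big(|\Delta_jw|+h\rho_{j-1}^n\big).
\]
Equivalently, $(\rho_j^n)_j$ is the image under the discrete Skorokhod map of the sequence
\[
a+w(t_j)-h\sum_{i\le j}\kp(\rho_{i-1}^n)+\sum_{i\le j}e_i .
\]
The discrete Gronwall inequality first bounds $\rho_j^n$ uniformly in $j$ and $n$. It follows that $\sum_i|e_i|\le C'(\max_i|\Delta_iw|+h)\to0$. By \eqref{eq:refl} and uniform continuity, $(\rho[w](t_j))_j$ satisfies the same discrete equation up to an error which tends to $0$ uniformly. A second use of the Gronwall inequality gives the assertion.
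\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Put $w=B_1-B_2$. Proposition~\ref{prop:chain} with $G_j^i=\Delta_jB_i/\sqrt h$ gives a joint law $\mathbb Q_n$ of $(X_1,X_2,\B)$ under which $d_{t_j}(\X(t_j))\le\rho_j^n$ for all $j$. The three marginals do not depend on $n$, so a subsequence converges weakly to some $\mathbb Q$. For a dyadic time $t$ and $\ep>0$, the event $\{d_t(\X(t))>\rho[w](t)+\ep\}$ is open. Its $\mathbb Q_n$-probability tends to $0$ by Lemma~\ref{lem:Euler}, so it is $\mathbb Q$-null. By continuity, the desired bound holds at all times $\mathbb Q$-almost surely.

If $\B$ is co-adapted, we construct $\mathbb Q_n$ one step at a time. Suppose that $(\X,\B)$ is defined up to time $t_{j-1}$. Let $\pi$ be the conditional law of the increment paths of $\B$ on $[t_{j-1},t_j]$, given the past of $\B$. It is a coupling of two Wiener measures. Proposition~\ref{prop:chain} for a single step gives a law for the next pieces of $X_1$, $X_2$ and $\B$. Its marginals are the laws of the diffusions starting from $X_1(t_{j-1})$ and $X_2(t_{j-1})$, and $\pi$. Under this law,
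\[
d_{t_j}(\X(t_j))\le\Psi_h\big(d_{t_{j-1}}(\X(t_{j-1})),\Delta_jw/\sqrt h\big).
\]
These are Borel conditions on the data and the law. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, the law can be selected as a universally measurable function of $(\X(t_{j-1}),\pi)$. The resulting $\mathbb Q_n$ has the same marginals and the same bounds as before. In addition,
\begin{equation}\label{eq:Markov}
\E[Hf(X_i(t))]=\E[H\,P_{s,t}f(X_i(s))]
\end{equation}
for $s=t_j<t$, bounded continuous $f$, and bounded continuous functionals $H$ of $\X|_{[T_1,s]}$.

By Assumption~\ref{ass}~(ii), $P_{s,t}f$ is Lipschitz with constant at most $C\|f\|_\infty/\sg^-_{t-s}$. Hence \eqref{eq:Markov} passes to the limit $\mathbb Q$ for dyadic $s$. For general $s$, take dyadic times $s'\downarrow s$. The Lipschitz bound, the identity $P_{s,t}f=P_{s,s'}P_{s',t}f$ and the continuity of paths give $P_{s',t}f(X_i(s'))\to P_{s,t}f(X_i(s))$. So \eqref{eq:Markov} holds for all $s<t$, and $\X$ is co-adapted.
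\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main0}]
Put $y_1=a$ and $y_2=0$, and define Brownian motions $Y_i$ on $[0,\beta(T_2-T_1)]$ by
\[
Y_i(\beta(t-T_1))=y_i+\int_{T_1}^t\e^{k(s-T_1)/2}\,dB_i(s).
\]
The integral is defined pathwise by parts, and the correspondence between $B_i$ and $Y_i$ is bijective. We have
\[
U(t)=\e^{-k(t-T_1)/2}(Y_1-Y_2)(\beta(t-T_1)).
\]
Take $(Y_1',Y_2')$ from Proposition~\ref{prop:order}, and let $\B'$ and $U'$ correspond to it. Then $0\le U'\le U^+$. Being nonnegative, $U'$ solves \eqref{eq:refl} with $w=B_1'-B_2'$. Theorem~\ref{th:rate} for $\B'$ now gives $d_t(\X(t))\le U'(t)\le U(t)^+$.

If $\B$ is co-adapted, we choose $\B'$ differently. Let $B_1'=B_1$. Let $B_2'$ agree with $B_2$ up to the first zero of $U$, and have the increments of $B_1$ afterwards. This pair is co-adapted, and $\rho[B_1'-B_2']$ is $U$ absorbed at $0$. Apply Theorem~\ref{th:rate} again.
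\end{proof}

\section{Finite-dimensional curvature bounds}

Let $(M,d,\mathfrak m)$ be an $\RCD(K,N)$ space of full support, with $1<N<\infty$. It is an instance of (R) with $k=K$. It is geodesic and has diameter at most $\bar R$, where $\bar R:=\pi\sqrt{(N-1)/K}$ if $K>0$ and $\bar R:=\infty$ otherwise. With $\omega:=\sqrt{|K|/(N-1)}$, define for $0\le r<\bar R$
\[
\kp_{K,N}(r):=\begin{cases}(N-1)\,\omega\tan(\omega r/2),&K\ge0,\\-(N-1)\,\omega\tanh(\omega r/2),&K<0.\end{cases}
\]

\begin{thm}\label{th:RCD}
Assumption~\ref{ass}, and hence Theorem~\ref{th:rate}, holds with $k=K$ for every rate $\kp$ such that $\kp\le\kp_{K,N}$ on $[0,\bar R)$.
\end{thm}

\begin{cor}\label{cor:RCD}
Let $N\ge2$ and $0<a<\bar R$. Then both parts of Corollary~\ref{cor:meet} hold with $\kp=\kp_{K,N}$ in \eqref{eq:mirror}.
\end{cor}

\begin{remark}
For integer $N$, both bounds are attained on the simply connected space form of dimension $N$ and Ricci curvature $K$. There the distance from either particle to the hypersurface bisecting $x_1$ and $x_2$, stopped at $0$, has the law of $\bar\rho/2$. This gives the optimality of the total variation bound, as in \cite{KS}, and the argument of Remark~\ref{rem:sharp}~(ii) gives that of the meeting probability. We do not know whether every coupling on the space form dominates a coupling on $M$, which would be the full finite-dimensional analogue of Theorem~\ref{th:main0}.
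\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:RCD}]
If $K\le0$, then $\kp_{K,N}$ is a rate. If $K>0$, use the rates $\kp_L:=\kp_{K,N}\wedge L$, extended by $L$ beyond $\bar R$. Since $N\ge2$, the process $\bar\rho$ does not reach $\bar R$; see \cite[Section 2]{KS}. So the solution for $\kp_L$ coincides with $\bar\rho$ on an event $E_L$, and $\P[E_L]\uparrow1$.

For (i), form $\B$ from $\bar\rho$ as in the proof of Corollary~\ref{cor:meet}. Apply Theorem~\ref{th:rate} with $\kp_L$ and take a weak limit as $L\to\infty$. For $L\ge L_0$, domination by the solution of \eqref{eq:refl} for $\kp_{L_0}$ is a closed event of probability at least $\P[E_{L_0}]$. So the limit is dominated by $\bar\rho$. It is co-adapted because \eqref{eq:Markov} passes to the limit. For (ii), take a weak limit of the couplings for $\kp_L$ and use that $\{\tau^*>T\}$ is open.
\end{proof}

By Proposition~\ref{prop:ass}, only part (i) of Assumption~\ref{ass} remains to be proved. We use the space-time contraction of Erbar, Kuwada and Sturm \cite{EKS}. For the generator $\Delta/2$ and $s,t>0$, it reads
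\begin{equation}\label{eq:EKS}
W_2(P_s(z,\cdot),P_t(z',\cdot))^2\le\e^{-K\tau}d(z,z')^2+N\,\frac{1-\e^{-K\tau}}{K\tau}\,(\sqrt s-\sqrt t)^2,
\end{equation}
where $\tau=(s+\sqrt{st}+t)/3$ and the fraction is $1$ if $K=0$. We apply it along a geodesic with varying time. The time profile is the weight used for the index form in \cite{KS}. The dimension drops from $N$ to $N-1$ because one unit is spent on changing the variance of an almost extremal function.

Below, \eqref{eq:lip} is always used with the linear rate, that is, with \eqref{eq:linear}. We write $G$ for a standard normal variable.

\begin{lem}\label{lem:W1}
Let $t\downarrow0$ along a sequence, and let the points $x,y$ and the $1$-Lipschitz function $f$ depend on $t$. Suppose that $d(x,y)\to\ell\in(0,\bar R)$ and that, for a constant $c$,
\begin{equation}\label{eq:near}
P_tf(y)-P_tf(x)\ge d(x,y)-ct+o(t).
\end{equation}
Then $c\ge\kp_{K,N}(\ell)$.
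\end{lem}

\begin{proof}
Fix $0=\theta_0<\dots<\theta_q=1$. Fix a positive continuous function $J$ on $[0,1]$ which is linear between these points and has $J(0)=J(1)=1$. Put $J_i=J(\theta_i)$. Let $z_i$ be the point with parameter $\theta_i$ on a minimal geodesic $[0,1]\to M$ from $x$ to $y$. Let $m_i$ and $s_i$ be the mean and the standard deviation of $f$ under $\nu_i:=P_{J_i^2t}(z_i,\cdot)$. We claim that
\begin{equation}\label{eq:sd}
s_i=J_i\sqrt t+o(\sqrt t).
\end{equation}

Put $h=J_i^2t$, and take quantiles with respect to $P_h$. By \eqref{eq:lip}, the nondecreasing function $f^*_{z_i}$ is $\sg_h^+$-Lipschitz. Hence $s_i\le\sg_h^+$.

For the lower bound, let $z$ be the point of the geodesic at distance $\eta:=t^{3/4}$ from $z_i$, towards $y$ if $i<q$ and towards $x$ if $i=q$. For $i<q$, \eqref{eq:EKS} gives
\[
P_hf(z_i)-P_tf(x)\le d(x,z_i)+O(t),\qquad P_tf(y)-P_hf(z)\le d(z,y)+O(t).
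\]
Indeed, in each inequality either the two times are equal or the distance stays away from $0$. Together with \eqref{eq:near}, this gives $|P_hf(z)-P_hf(z_i)|\ge\eta-O(t)$. The case $i=q$ is symmetric.

On the other hand, put $\ep:=\eta/\sg_h^-$, which tends to $0$. By \eqref{eq:lip}, we have $f^*_{z_i}(\xi-\ep)\le f_z^*(\xi)\le f^*_{z_i}(\xi+\ep)$. Therefore
\[
|P_hf(z)-P_hf(z_i)|\le\max_\pm\Big|\E\big[f^*_{z_i}(G)\,(\e^{\pm\ep G-\ep^2/2}-1)\big]\Big|\le s_i\sqrt{\e^{\ep^2}-1}.
\]
Thus $s_i\ge(1-o(1))\sg_h^-$, and \eqref{eq:sd} follows.

Since $f$ is $1$-Lipschitz,
\[
(m_i-m_{i-1})^2+(s_i-s_{i-1})^2\le W_2(\nu_{i-1},\nu_i)^2 .
\]
Put $\ell_i=d(z_{i-1},z_i)$. By \eqref{eq:EKS} and \eqref{eq:sd},
\[
(m_i-m_{i-1})^2\le\ell_i^2+t\Big((N-1)(J_i-J_{i-1})^2-K\ell_i^2\,\frac{J_{i-1}^2+J_{i-1}J_i+J_i^2}{3}\Big)+o(t).
\]
Taking square roots and summing over $i$, we obtain
\[
P_tf(y)-P_tf(x)\le d(x,y)+\frac t2\int_0^1\Big(\frac{N-1}{\ell}J'^2-K\ell J^2\Big)d\theta+o(t).
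\]
So $-c$ is at most half of this integral. Let $J$ run through piecewise linear interpolations of $\cos(\omega\ell(\theta-1/2))/\cos(\omega\ell/2)$, with $\cosh$ in place of $\cos$ if $K<0$. Half of the integral then tends to $-\kp_{K,N}(\ell)$.
\end{proof}

The next lemma turns this bound on means into a bound on sets.

\begin{lem}\label{lem:Winf}
Let $\kp$ be as in Theorem~\ref{th:RCD}, and let $D,\ep>0$. For all sufficiently small $t$, all $x,y$ with $d(x,y)\le D$ and all compact sets $A$,
\[
P_t(y,A^r)\ge P_t(x,A)-t^2,\qquad\text{where }r:=d(x,y)-t\kp(d(x,y))+\ep t .
\]
\end{lem}

\begin{proof}
Suppose that this fails along a sequence $t\downarrow0$, with $x,y,A$ depending on $t$. We may assume that $d(x,y)\to\ell\le D\wedge\bar R$. If $\ell=0$, then $r\ge\e^{-Kt/2}d(x,y)$ for small $t$, contrary to Proposition~\ref{prop:ass}. So $\ell>0$.

Let $\Phi(\alpha)$ be the average of $P_t(y,A^r)$ and $P_t(x,A)$. Then $t^2/2\le\Phi(\alpha)\le1-t^2/2$, so $\alpha\sqrt t\to0$. For $f:=d(\cdot,A)$, the definition of the quantiles gives $f_x^*(\alpha)\le0$ and $f_y^*(\alpha)\ge r$.

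Fix $\delta\in(0,\ell/2)$. On a minimal geodesic from $x$ to $y$, take the point $x'$ at distance $\delta$ from $x$ and the point $y'$ at distance $\delta$ from $y$. With $\delta':=\e^{-Kt/2}\delta$, \eqref{eq:lip} gives
\[
f_{x'}^*(\xi)\le\big(\delta'+\sg_t^+(\xi-\alpha)\big)^+,\qquad f^*_{y'}(\xi)\ge r-\big(\delta'-\sg_t^+(\xi-\alpha)\big)^+ .
\]
Put $\xi=G$ and take expectations. The result is
\[
P_tf(y')-P_tf(x')\ge r-2\delta'-\E\big[(\sg_t^+|G-\alpha|-\delta')^+\big].
\]
The last expectation is exponentially small in $1/t$. Hence
\[
P_tf(y')-P_tf(x')\ge d(x',y')-t\big(\kp(\ell)-\ep-K\delta\big)+o(t).
\]
Lemma~\ref{lem:W1} now gives $\kp(\ell)-\ep-K\delta\ge\kp_{K,N}(\ell-2\delta)\ge\kp(\ell-2\delta)$. This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:RCD}]
Fix $x,y\in M$, $h>0$, $\ep>0$ and a compact set $A$. Put $t=h/n$, $r_0=d(x,y)$ and $r_{i+1}=r_i-t\kp(r_i)+\ep t$. The numbers $r_0,\dots,r_n$ are bounded by some $D$ independent of $n$. Take $n$ so large that Lemma~\ref{lem:Winf} applies and that $r\mapsto r-t\kp(r)$ is nondecreasing.

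Call a pair $(u,v)$ of Borel functions with values in $[0,1]$ \emph{$i$-admissible} if $u(z)\le v(z')$ whenever $d(z,z')\le r_i$. Suppose that $(u,v)$ is $(i+1)$-admissible. Apply Lemma~\ref{lem:Winf} to compact subsets of $\{u>\lambda\}$ and integrate over $\lambda\in[0,1]$. This shows that $(P_tu,\,1\wedge(P_tv+t^2))$ is $i$-admissible. Starting from the $n$-admissible pair $(1_A,1_{A^{r_n}})$, we arrive at
\[
P_h(x,A)\le P_h(y,A^{r_n})+nt^2 .
\]
Let $n\to\infty$ and then $\ep\downarrow0$. We have $nt^2\to0$ and $r_n\to\Theta_h(d(x,y))$. Since $A^r=\bigcap_{r'>r}A^{r'}$, Assumption~\ref{ass}~(i) follows.
\end{proof}

\end{document}
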